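\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\ot}{\otimes}
\newcommand{\otb}{\mathbin{\overline{\otimes}}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rh}{\hat{R}}
\newcommand{\SP}{\mathrm{SPO}_q(2n|2m)}
\newcommand{\Uq}{U_q(\mathfrak{spo}(2n|2m))}

\begin{document}

\begin{center}
{\LARGE\bf A short construction of the universal\\[0.4ex]
$r$--forms of $A(R)$ and of the\\[0.7ex]
quantum supergroup $\SP$}\\[5ex]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\begin{abstract}
\noindent
Scheunert has shown that the graded bialgebra $A(R)$ of an invertible
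Yang--Baxter operator and the quantum supergroup $\SP$ are coquasitriangular.
We obtain both results from one elementary criterion. The inverse of the
universal $r$--form need not be constructed separately, and the crossing
relations of the $R$--matrix are not needed.
\end{abstract}

\section{Introduction}
The bialgebra $A(R)$ attached to a solution $R$ of the Yang--Baxter equation
goes back to Ref.~\cite{RTF}. Its coquasitriangularity was established in
Refs.~\cite{Ma1}, \cite{LTo}, \cite{Hay}, and is now textbook material
\cite{Kas}, \cite{Ma2}, \cite{KSc}. In Ref.~\cite{Sqg}, Scheunert extended this
result to arbitrary gradations and commutation factors (his Theorem~1). Starting
from the $R$--matrix of Ref.~\cite{Srm}, he then constructed the Hopf
superalgebra $\SP$, showed that it is coquasitriangular (Theorem~2), and paired
it with $\Uq$ (Theorem~3). Our aim is a simpler proof of the first two theorems.
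The third is included for completeness.

The direct proofs known to us define a pairing on a free bialgebra, show that it
descends to $A(R)$, and verify the commutation relation by induction. The
construction is then repeated with the inverse of $R$ in order to invert the
pairing. For the orthogonal and symplectic quantum (super)groups a further descent
is required, which in Ref.~\cite{Sqg} rests on two identities for the partial
transposes of $R$ (the crossing relations). There are also categorical proofs,
which reconstruct the bialgebra and its $r$--form from a braided category
\cite{Sch}, \cite{Bes}. See Ref.~\cite{Pod} for a treatment of bialgebras
presented by intertwiners.

Here we work from the start in the bialgebra $A$ of interest, whatever its
relations may be. We show that $A$ is coquasitriangular as soon as it satisfies
the RTT--relation and $R$ defines a representation and an antirepresentation of
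$A$. For $A(R)$ this condition is the Yang--Baxter equation itself. For $\SP$
there is one more relation to check, and this can be done by looking at the
diagonal of $R$.

Several ingredients are borrowed. The two representations are, in essence, the
matrices $L^{\pm}$ of Ref.~\cite{RTF}. Together with the rectangular products of
$R$--matrices used below, they occur in Majid's proof (Section~4.1 of
Ref.~\cite{Ma2}), which is the one closest to ours. Evaluating a group--like
element on triangular $L$--matrices is a familiar device for quantum
determinants \cite{Hay}, \cite{KSc}, and the way in which a bilinear form produces
an antipode is that of Refs.~\cite{RTF}, \cite{DVL}. What we contribute is the
criterion in a form that involves no presentation of $A$ and makes invertibility
automatic, and its use to shorten the construction of $\SP$.

The paper is arranged in the following way. Section~2 collects a few rules of
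matrix calculus, which take care of the commutation factors. Section~3 contains the
criterion and its application to $A(R)$. The quantum supergroup is treated in
Section~4, and in Section~5 we compare the argument with the earlier ones.

Finally, some conventions. In Sections~2 and 3, $\KK$ is any field, $\Gamma$ is an
abelian group, and $\si$ is a commutation factor on $\Gamma$, i.e., a bicharacter
with $\si(\xi,\eta)\si(\eta,\xi)=1$. All spaces are $\Gamma$--graded. The graded
tensor product of algebras is written $\otb$, and $P$ is the twist
$x\ot y\mapsto\si(\xi,\eta)\,y\ot x$, where $\xi,\eta$ are the degrees of $x,y$. A
$\si$--bialgebra is a bialgebra with respect to $\otb$. An antihomomorphism
satisfies $f(xy)=\si(\xi,\eta)f(y)f(x)$. Homomorphisms and antihomomorphisms are
unital and of degree zero.

\section{Some rules for multiplicative matrices}
Let $V$ be a finite--dimensional graded vector space with a basis
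$(e_i)_{i\in I}$, where $e_i$ has degree $\eta_i$. Let $\cE$ be the graded algebra
of linear maps of $V$, with matrix units $E_{ij}$ of degree $\eta_i-\eta_j$. We
shall need several copies $\cE_a$ of $\cE$, distinguished by labels $a$. A
\emph{word} $\al=a_1\ldots a_k$ is a (possibly empty) sequence of distinct labels,
and $\cE_\al=\cE_{a_1}\otb\cdots\otb\cE_{a_k}$ is the algebra of linear maps of
$V^{\ot k}$. Different words in one formula never share a label. Since $P$ is an
isomorphism of algebras, we may reorder tensor factors freely. The basic rule is:
\begin{center}
\emph{Elements that involve disjoint sets of tensor factors commute,\\
provided that one of them has degree zero.}
\end{center}

Let $B$ be a graded algebra. For $X=\sum E_{ij}\ot x_{ij}\in\cE\otb B$, we denote
by $X_a$ its copy in $\cE_a\otb B$ and put $X_\al=X_{a_1}\cdots X_{a_k}$. For
$R\in\cE\otb\cE$, the symbol $R_{ab}$ has the analogous meaning. A linear map $f$
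of degree zero on $B$ is applied to the entries, i.e., $f(X)$ stands for
$(\id\ot f)(X)$. This operation commutes with left and right multiplication by
elements of the $\cE_\al$. If $X$ has degree zero, then
\begin{equation}\label{hom}
f(X_\al)=f(X)_{a_1}\cdots f(X)_{a_k}\qquad\text{or}\qquad
f(X_\al)=f(X)_{a_k}\cdots f(X)_{a_1}\,,
\end{equation}
according as $f$ is a homomorphism or an antihomomorphism. To check the second
formula, take terms $Mx$ and $Ny$ of degree zero, with $M\in\cE_\al$,
$N\in\cE_\bet$, and $x,y\in B$ of degrees $\xi,\eta$. The basic rule gives
$(Mx)(Ny)=NMxy$, and $f$ sends this to
$\si(\xi,\eta)NMf(y)f(x)=MNf(y)f(x)=(Nf(y))(Mf(x))$.

Now let $B$ be a $\si$--bialgebra. One, two, or three primes on a matrix will
indicate that its entries are placed in the first, second, or third factor of a
tensor power of $B$. An element $Z\in\cE_\al\otb B$ of degree zero is called
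\emph{multiplicative} if
\[ \De(Z)=Z'Z''\,,\qquad \ve(Z)=1\,. \]
For $T=\sum E_{ij}\ot t_{ij}$ this means that $t_{ij}$ has degree $\eta_j-\eta_i$
and that
\[ \De(t_{ij})=\sum_k\si(\eta_k-\eta_i,\eta_k-\eta_j)\,t_{ik}\ot t_{kj}\,,
   \qquad \ve(t_{ij})=\delta_{ij}\,, \]
in agreement with Ref.~\cite{Sqg}. By the basic rule, a product of multiplicative
elements with disjoint labels is multiplicative. Thus, if $T$ is multiplicative
over $A$, then so are $T_\al$, $T'_\al T''_\bet$, and
$T'_\al T''_\bet T'''_\ga$ over $A$, $A\otb A$, and $A\otb A\otb A$, respectively.
If $f,g$ are linear maps of degree zero from $B$ into a graded algebra, their
convolution satisfies
\begin{equation}\label{conv}
(f*g)(Z)=f(Z)\,g(Z)\qquad\text{for all multiplicative $Z$}\,.
\end{equation}

Let $A$ be a $\si$--bialgebra with product map $\mu$. A \emph{universal $r$--form}
on $A$ is a convolution invertible linear form $\vr$ of degree zero on $A\otb A$
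such that
\[ \vr\circ(\mu\ot\id)=\vr^{13}*\vr^{23}\,,\qquad
   \vr\circ(\id\ot\mu)=\vr^{13}*\vr^{12}\,,\qquad
   \vr*\mu=(\mu\circ P)*\vr\,, \]
where $\vr^{13}=\vr\circ(\id\ot\ve\ot\id)$, and so on. If such a form exists, $A$
is \emph{coquasitriangular}. This is the definition of Ref.~\cite{Sqg}, written
without elements.

Suppose that $A$ is generated by the entries of a multiplicative matrix $T$. Then
the entries of the $T_\al$ span $A$, so the axioms may be tested on the
multiplicative elements listed above. Put $\vr[\al,\bet]=\vr(T'_\al T''_\bet)$. By
Eqn.~\eqref{conv}, the three axioms are equivalent to
\begin{gather}
\vr[\al\bet,\ga]=\vr[\al,\ga]\,\vr[\bet,\ga]\,,\qquad
\vr[\al,\bet\ga]=\vr[\al,\ga]\,\vr[\al,\bet]\,,\label{hex}\\
\vr[\al,\bet]\,T_\al T_\bet=T_\bet T_\al\,\vr[\al,\bet]\,.\label{comm}
\end{gather}

\section{The criterion and the $\si$--bialgebras $A(R)$}
Let $R=\sum R_{ij,k\ell}\,E_{ik}\otb E_{j\ell}$ be an invertible element of degree
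zero of $\cE\otb\cE$. The RTT--relation reads
\begin{equation}\label{RTT}
R_{12}\,T_1T_2=T_2T_1\,R_{12}\,.
\end{equation}
We are looking for a universal $r$--form with $\vr[1,2]=R_{12}$, that is, with
\begin{equation}\label{norm}
\vr(t_{ik}\ot t_{j\ell})=\si(\eta_i-\eta_k,\eta_j-\eta_\ell)\,R_{ij,k\ell}
\qquad\text{for all $i,j,k,\ell\in I$}\,.
\end{equation}

\medskip\noindent
{\bf Proposition.} Let $A$ be a $\si$--bialgebra generated by the entries of a
multiplicative matrix $T$ that satisfies Eqn.~\eqref{RTT}. Assume that there are a
homomorphism $\lam$ and an antihomomorphism $\ka$ of the algebra $A$ into
$\cE=\cE_0$ such that
\begin{equation}\label{lk}
\lam(T_1)=R_{10}\,,\qquad \ka(T_1)=R_{01}\,.
\end{equation}
Then exactly one universal $r$--form on $A$ satisfies Eqn.~\eqref{norm}.

\medskip\noindent
Proof\\[1ex]
For $\al=a_1\ldots a_k$ and $\bet=b_1\ldots b_l$, consider the invertible element
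\[ R_{\al,\bet}=(R_{a_1b_l}\cdots R_{a_1b_1})\cdots(R_{a_kb_l}\cdots R_{a_kb_1})\,. \]
Factors without a common label commute, and therefore
\begin{equation}\label{rect}
R_{\al\bet,\ga}=R_{\al,\ga}R_{\bet,\ga}\,,\qquad
R_{\al,\bet\ga}=R_{\al,\ga}R_{\al,\bet}\,.
\end{equation}
For a universal $r$--form, the $\vr[\al,\bet]$ are invertible. If $\al$ or $\bet$
is empty they are also idempotent, by Eqn.~\eqref{hex}, and so equal to $1$. Hence
Eqns.~\eqref{hex} and \eqref{norm} force
\begin{equation}\label{def}
\vr(T'_\al T''_\bet)=R_{\al,\bet}\qquad\text{for all $\al,\bet$}\,.
\end{equation}
This proves uniqueness. We now take Eqn.~\eqref{def} as a definition.

\medskip\noindent
\emph{The definition is consistent.} Let $\lam_a$ and $\ka_a$ be the maps $\lam$
and $\ka$, with values in the copy $\cE_a$. Define linear maps of $A$ into
$\cE_\bet$ and $\cE_\al$ by
\[ \lam_\bet=\lam_{b_l}*\cdots*\lam_{b_1}\,,\qquad
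   \ka_\al=\ka_{a_1}*\cdots*\ka_{a_k} \]
(an empty product being $\ve$). Eqn.~\eqref{hom} gives $\lam_b(T_\al)=R_{\al,b}$
and $\ka_a(T_\bet)=R_{a,\bet}$, and then Eqns.~\eqref{conv} and \eqref{rect} give
\begin{equation}\label{two}
\lam_\bet(T_\al)=R_{\al,\bet}=\ka_\al(T_\bet)\,.
\end{equation}
Write $T_\al=\sum_u M_u\,u$ and $T_\bet=\sum_v M_v\,v$, where $u$ and $v$ run through
the monomials of length $k$ and $l$ in the $t_{ij}$, indexed by their
multi--indices. Up to non--zero factors, the $M_u$ and $M_v$ are the matrix units of
$\cE_\al$ and $\cE_\bet$. We have $T'_\al T''_\bet=\sum M_vM_u\,(u\ot v)$. So, if
$R_{\al,\bet}=\sum\vr_{u,v}\,M_vM_u$, then Eqn.~\eqref{def} demands that
$\vr(u\ot v)=\vr_{u,v}$. The scalar $\vr_{u,v}$ vanishes unless the degrees of $u$
and $v$ are opposite, and Eqn.~\eqref{two} says that
\[ \lam_\bet(u)=\sum_v\si(\nu,\nu)\,\vr_{u,v}\,M_v\,,\qquad
   \ka_\al(v)=\sum_u\vr_{u,v}\,M_u\,, \]
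where $\nu$ is the degree of $v$. Since $\lam_\bet$ and $\ka_\al$ are linear maps on
$A$, the table $(\vr_{u,v})$ respects every linear relation among the monomials
$u$ (of whatever lengths), and every linear relation among the $v$. Thus it
defines a linear form $\vr$ of degree zero on $A\otb A$.

\medskip\noindent
\emph{The axioms hold.} Eqn.~\eqref{hex} is Eqn.~\eqref{rect}. For
Eqn.~\eqref{comm}, move the factors of $R_{\al,\bet}$ through $T_\al T_\bet$,
beginning with the rightmost. Each $R_{ab}$ finds $T_aT_b$ adjacent, interchanges
them by Eqn.~\eqref{RTT}, and commutes with the other $T$'s. The first $l$ factors
carry $T_{a_k}$ past $T_\bet$, the next $l$ do the same for $T_{a_{k-1}}$, and we end
with $T_\bet T_\al R_{\al,\bet}$.

\medskip\noindent
\emph{The form is invertible.} Consider the linear map $\Phi=\id*\vr$ of $A\otb A$
into itself. For $Z=T'_\al T''_\bet$, Eqn.~\eqref{conv} gives
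\[ \Phi(Z)=ZR_{\al,\bet}\,,\qquad\text{hence}\qquad \Phi(ZR_{\al,\bet}^{-1})=Z\,. \]
So $\Phi$ maps the finite--dimensional span of the entries of $Z$ onto itself. Any
finite sum of such spaces is then mapped onto itself as well, hence bijectively,
and these sums exhaust $A\otb A$. Therefore $\Phi$ is bijective. The form
$(\ve\ot\ve)\circ\Phi^{-1}$ takes the value $R_{\al,\bet}^{-1}$ on $Z$, and by
Eqn.~\eqref{conv} it is a two--sided inverse of $\vr$. \hfill$\Box$

\bigskip
By definition, $A(R)$ is the graded algebra with generators $t_{ij}$ of degree
$\eta_j-\eta_i$ and with defining relation \eqref{RTT}. Let $B$ be a graded algebra
and let $Y\in\cE\otb B$ have degree zero. By Eqn.~\eqref{hom}, the assignment
$T\mapsto Y$ extends to a homomorphism, respectively an antihomomorphism, of
$A(R)$ into $B$ precisely if
\begin{equation}\label{ext}
R_{12}Y_1Y_2=Y_2Y_1R_{12}\,,\qquad\text{respectively}\qquad
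R_{12}Y_2Y_1=Y_1Y_2R_{12}\,.
\end{equation}
The first condition holds for $Y=1$ and, by the basic rule, for $Y=T'T''$. This
makes $A(R)$ a $\si$--bialgebra in which $T$ is multiplicative.

\medskip\noindent
{\bf Theorem 1.} If the invertible operator $R$ of degree zero solves the graded
Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$, then $A(R)$ has
exactly one universal $r$--form satisfying Eqn.~\eqref{norm}.

\medskip\noindent
Proof\\[1ex]
By Eqn.~\eqref{ext}, the maps $\lam$ and $\ka$ of the Proposition exist if
\[ R_{12}R_{10}R_{20}=R_{20}R_{10}R_{12}\,,\qquad
   R_{12}R_{02}R_{01}=R_{01}R_{02}R_{12}\,. \]
These are the Yang--Baxter equations for the labels $(1,2,0)$ and $(0,1,2)$.
\hfill$\Box$

\section{The quantum supergroup $\SP$}
From now on $\Gamma=\mathbb Z_2$ and $\si(\xi,\eta)=(-1)^{\xi\eta}$. As in
Ref.~\cite{Sqg}, the field $\KK$ has characteristic zero, and the non--zero scalar
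$q$ is not a root of unity. Let $V$ be the vector module of $\Uq$. Its basis is
indexed by $I=\{\pm1,\ldots,\pm(n+m)\}$, and $e_i$ is even for $|i|\le n$ and odd
otherwise. We abbreviate $\si_{ij}=\si(\eta_i,\eta_j)$ and $\si_i=\si_{ii}$.

We take over from Ref.~\cite{Srm} the following data, which are also the starting
point of Ref.~\cite{Sqg}. (They are given there over $\mathbb C$, but they concern
matrices over the field $\mathbb Q(q)$, which embeds into $\mathbb C$.)

\medskip\noindent
a) There is a non--degenerate, even, $\Uq$--invariant bilinear form on $V$, whose
matrix $C^q$ is antidiagonal. Let $\tilde b$ be the associated linear form on
$V\ot V$, and put
\[ c_i=((C^q)^{-1})_{i,-i}\,,\qquad w=\sum_i c_i\,e_i\ot e_{-i}\,,\qquad
   K(x)=\tilde b(x)\,w\quad\text{for $x\in V\ot V$}\,. \]
b) The $R$--matrix
\begin{equation}\label{R}
\begin{split}
R={}&\sum_{i,j}q^{\si_i(\delta_{i,j}-\delta_{i,-j})}\,E_{ii}\otb E_{jj}\\
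&+(q-q^{-1})\sum_{i<j}\si_i\,E_{ji}\otb
 \bigl(E_{ij}-\si_j\si_{ij}\,c_{-j}c_{-i}^{-1}E_{-j,-i}\bigr)
\end{split}
\end{equation}
is invertible and solves the graded Yang--Baxter equation.

\medskip\noindent
c) The operator $\Rh=PR$ commutes with the action of $\Uq$ on $V\ot V$, and $K$ is
a polynomial in $\Rh$ (Eqn.~(7.3) of Ref.~\cite{Srm}).

\bigskip
Let us first recover the definition of $\SP$. Since $PT_2T_1=T_1T_2P$, the relation
\eqref{RTT} says that $\Rh$ commutes with $T_1T_2$. By c), so does $K$. As $K$ has
rank one, we have $\cE_{12}K\cap K\cE_{12}=\KK K$. Consequently, there is a unique
even element $Q\in A(R)$ with
\begin{equation}\label{Q}
T_1T_2\,K=K\,T_1T_2=K\ot Q\,.
\end{equation}
Applying $\De$ and $\ve$, and using that $T_1T_2$ is multiplicative, we find
$\De(Q)=Q\ot Q$ and $\ve(Q)=1$. Thus
\[ \SP=A(R)/(Q-1) \]
is a bi--superalgebra; we keep the letter $T$ for its matrix of generators. To make
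$Q$ explicit, we compare the coefficients of $e_i\ot e_{-i}$ in
$T_1T_2\,w=w\ot Q$. In $T_1T_2$, the term
$(E_{ik}\otb E_{-i,-k})\ot t_{ik}t_{-i,-k}$ carries the sign $\si_i\si_k$, and its
first factor sends $e_k\ot e_{-k}$ to $\si_{ik}\si_k\,e_i\ot e_{-i}$. Hence, for any
$i\in I$,
\begin{equation}\label{Qex}
Q=t_{ii}\,t_{-i,-i}+\sum_{k\ne i}\si_i\si_{ik}\,c_kc_i^{-1}\,t_{ik}\,t_{-i,-k}\,.
\end{equation}
This is the element $Q$ of Ref.~\cite{Sqg}, so the two definitions of $\SP$ agree.

Next we apply the Proposition. By b) and the proof of Theorem~1, the maps $\lam$
and $\ka$ exist on $A(R)$, and we only have to see that they send $Q$ to $1$. In the
second line of Eqn.~\eqref{R}, the first tensor factor is strictly lower
triangular and the second is strictly upper triangular, while the first line is
symmetric in the two factors. Therefore
\[ \lam(t_{ik})=0\quad\text{for $i<k$}\,,\qquad \ka(t_{ik})=0\quad\text{for $i>k$}\,, \]
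\[ \lam(t_{ii})=\ka(t_{ii})=D_i\,,\qquad\text{where}\quad
   D_i=\sum_j q^{\si_i(\delta_{i,j}-\delta_{i,-j})}E_{jj}\,. \]
For $k\ne i$, one of $t_{ik}$ and $t_{-i,-k}$ lies above the diagonal and the other
below it. So both maps annihilate the sum in Eqn.~\eqref{Qex}. Since
$D_{-i}=D_i^{-1}$, we get $\lam(Q)=\ka(Q)=1$, and the Proposition applies to $\SP$.

There remains the antipode. Because $w$ and $\tilde b$ are non--degenerate, the maps
$X\mapsto X_1K$ and $X\mapsto KX_2$ are bijections of $\cE$ onto $\cE_{12}K$ and
$K\cE_{12}$, respectively. They remain bijective when tensored with $\SP$. Hence
there are matrices $Y$ and $W$ over $\SP$ with $T_2K=Y_1K$ and $KT_1=KW_2$. By
Eqn.~\eqref{Q},
\[ (TY)_1K=T_1T_2K=K\,,\qquad K(WT)_2=KT_1T_2=K\,. \]
Thus $TY=WT=1$, and $T$ is invertible with inverse $Y$.

Inverting Eqn.~\eqref{RTT} yields the second condition in Eqn.~\eqref{ext}. So there
is an antihomomorphism $S:A(R)\to\SP$ with $S(T)=T^{-1}$, and by Eqn.~\eqref{hom} it
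satisfies $S(T_\al)=T_\al^{-1}$. In particular,
\[ K\ot S(Q)=(T_1T_2)^{-1}K=K\,. \]
Hence $S(Q)=1$, and $S$ factors through $\SP$. By Eqn.~\eqref{conv}, the induced map
is the convolution inverse of the identity. Its values on the generators are the
entries of $Y$, which can be read off from
$(1\otb E_{-j,-i})w=\si_i\si_{ij}c_ic_j^{-1}(E_{ij}\otb1)w$. We have arrived at the
main result.

\medskip\noindent
{\bf Theorem 2.} The bi--superalgebra $\SP$ is a Hopf superalgebra, with antipode
given by $S(t_{ij})=\si_i\si_{ij}\,c_ic_j^{-1}\,t_{-j,-i}$. It is
coquasitriangular, and exactly one of its universal $r$--forms satisfies
Eqn.~\eqref{norm}.

\bigskip
For the pairing with $H=\Uq$, we repeat the short argument of Ref.~\cite{Sqg} in our
notation. Let $H^\circ$ be the finite dual of $H$, a Hopf superalgebra (see
Ref.~\cite{Swe} for the non--graded case), the pairing of tensors being
$\langle f\ot g,h\ot h'\rangle=(-1)^{\deg g\,\deg h}f(h)g(h')$. Let
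$\pi_{ij}\in H^\circ$ be the matrix elements of the vector representation. Then
$\Pi=\sum E_{ij}\ot\pi_{ij}$ is multiplicative, and the value of $\Pi_1\Pi_2$ at
$h\in H$ is the operator by which $h$ acts on $V\ot V$. By c), $\Pi_1\Pi_2$ commutes
with $\Rh$, so $T\mapsto\Pi$ defines a bialgebra homomorphism $A(R)\to H^\circ$. The
invariance of $\tilde b$ gives $K\Pi_1\Pi_2=K$, so this homomorphism sends $Q$ to
$1$. The induced bialgebra homomorphism $\chi:\SP\to H^\circ$ automatically
preserves the antipodes, and thus $\varphi(x,h)=\chi(x)(h)$ is a Hopf pairing. Any
such pairing is an algebra homomorphism of $\SP$ into the graded dual of $H$, and so
is fixed by its values on the generators. This gives the last theorem.

\medskip\noindent
{\bf Theorem 3.} Exactly one Hopf superalgebra pairing $\varphi$ between $\SP$ and
$\Uq$ satisfies $\varphi(t_{ij},h)=\pi_{ij}(h)$ for all $i,j\in I$ and all
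$h\in\Uq$.

\section{Discussion}
It may be useful to list the steps of the earlier proofs that have disappeared.

First, no bilinear form has to be pushed down to a quotient. The only objects
that are ever tested against the relations of $A$, in the construction of the
$r$--form, are two maps of $A$ into the matrix algebra $\cE$. This is why Theorems~1
and 2 come from the same Proposition.

Secondly, the inverse of the $r$--form results from counting dimensions. There is no
second pairing built from $PR^{-1}P$, and no comparison of the bialgebras belonging
to $R$ and to $PR^{-1}P$. For $A(R)$ alone, this is the main saving over Majid's
proof.

Thirdly, the crossing relations (Eqn.~(7.5) of Ref.~\cite{Srm}) are not used. Their
place is taken by the identity $D_iD_{-i}=1$, and the values of the off--diagonal
coefficients of $R$ play no part in this step. We thus need fewer facts about $R$
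than Ref.~\cite{Sqg} does. Likewise, the case by case evaluation of the relations
involving $K$ is reduced to the remark that $K$ has rank one, and we never have to
know that $Q$ is central.

In contrast to the categorical proofs, we need neither a braid category nor a
reconstruction theorem, nor the identification of a reconstructed bialgebra with one
given by generators and relations.

We claim no simplification of Theorem~3. The question raised in Ref.~\cite{Sqg},
whether the pairing $\varphi$ is degenerate, is not addressed by our method. For
recent results on the enveloping algebra side, namely the RLL--realization of the
extended orthosymplectic quantum superalgebras, see Ref.~\cite{HTs}.

\end{document}
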